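# A short proof of Štampach's theorem on the Hilbert L-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Štampach's description of the spectrum and norm of $L_\nu=(1/(\max(m,n)+\nu))_{m,n\ge0}$, for every admissible real $\nu$. It rests on Hardy's inequality and one telescoping identity. It needs no unbounded operators, hypergeometric transformations, or asymptotic theory of difference equations. As a by-product, we prove the eigenvalue count that Štampach conjectured for $\nu<0$.

## 1. The theorem and what is new

Throughout, $\nu\in\mathbb R\setminus(-\mathbb N_0)$, and $L=L_\nu$ acts on $\ell^2(\mathbb N_0)$, with standard basis $(e_n)$. Write $(a)_k=a(a+1)\cdots(a+k-1)$. For $\operatorname{Re}s>0$ and $\operatorname{Re}t>0$, put
$$
c_k=\frac{(s-1)_k(s)_k(s+1)_k}{k!\,(2s)_k},\qquad
R(s,t)=\sum_{k\ge0}\frac{c_k}{(s+t)_k},\qquad
F_s(t)=\frac{\Gamma(t+1)}{\Gamma(t+s)}R(s,t).
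$$
Thus $R(s,t)={}_3F_2(s-1,s,s+1;\,2s,s+t;\,1)$. Lemma 2 continues $F_s$ analytically to all $t\notin-\mathbb N_0$. Štampach's characteristic function is
$$
\chi(x;\nu)=\frac{s}{\Gamma(2s)}F_s(\nu),\qquad s=x+\tfrac12 .
$$
The remark in Section 3 checks this against his original definition.

**Theorem** (Štampach [7, Theorems 29, 37, 38]).

**A.** *The spectrum of $L_\nu$ is simple and has no singular continuous part. It is the union of $\sigma_{\rm ac}(L_\nu)=[0,4]$ and the finite set*
$$
\sigma_{\rm p}(L_\nu)=\Big\{\frac4{1-4x^2}:\ x>0,\ \chi(x;\nu)=0\Big\}.
$$

**B.** *For $\nu>0$ the following hold.*

1. *The function $R(\frac12,\nu)={}_3F_2(-\frac12,\frac12,\frac32;\,1,\nu+\frac12;\,1)$ has a unique positive zero $\nu_0$, and $\nu_0<\frac12$.*
2. *If $\nu\ge\nu_0$, there are no eigenvalues and $\|L_\nu\|=4$. If $\nu<\nu_0$, then $x\mapsto R(x+\frac12,\nu)$ has a unique zero $x_0(\nu)$ in $(0,\frac12)$, and the only eigenvalue is $\|L_\nu\|=4/(1-4x_0(\nu)^2)$.*
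3. *On $(0,\nu_0)$, the functions $x_0(\nu)$ and $\|L_\nu\|$ are real analytic and strictly decreasing, with ranges $(0,\frac12)$ and $(4,\infty)$.*
4. *$\|L_\nu\|\ge\max(4,\nu\psi'(\nu))$, where $\psi'(\nu)=\sum_{n\ge0}(n+\nu)^{-2}$.*
5. *$\|L_\nu\|=\nu^{-1}+\frac{\pi^2}6\nu+\zeta(3)\nu^2+O(\nu^3)$ as $\nu\downarrow0$.*

### Earlier work

The matrix $L_1$ appears in Choi [4]. Bouthat and Mashreghi proved that $\|L_\nu\|=4$ for $\nu\ge\frac12$, and asked for the threshold and for the norm below it [1]. They later bounded the threshold [2]. Brevig, Perfekt and Pushnitski [3] analysed a different family containing $L_1$ through its unbounded Jacobi inverse.

Štampach [7] proved the theorem, also through the Jacobi inverse, and computed $\nu_0\approx0.349086$. His sequel [8] on finite sections builds on that analysis. I know of no other proof of the full theorem.

### What is new

The theorem and the function $\chi$ are Štampach's. The new point is that $\chi$, regarded as a function of $\nu$, already gives the resolvent of the bounded operator. If $\operatorname{Re}s>\frac12$ and $w$ is the sequence whose *partial sums* are $F_s(\nu+1),F_s(\nu+2),\dots$, then
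$$
\big(I-s(1-s)L_\nu\big)w=F_s(\nu)\,e_0 .
$$
We combine this with the fact that deleting the first row and column of $L_\nu$ leaves $L_{\nu+1}$. The technical steps of [7] are then replaced as follows.

| Step | In [7] | Here |
|---|---|---|
| Resolvent | Unbounded inverse, self-adjointness criterion, Green kernel | One telescoping sum |
| Special functions | A four-term contiguous relation, two ${}_3F_2$ transformations, four formulas for $\chi$ | One series and the ratio of its coefficients |
| No eigenvalue at $4$ | Wong–Li asymptotics for a logarithmic second solution | The identity that already gives the density |
| Threshold and uniqueness | Sign and monotonicity results from three formulas for $\chi$ | Hardy's inequality and the signs of the $c_k$ |
| Small $\nu$ | Fourth-order expansion of an implicit root | Two terms of a Neumann series |

As in [7], we obtain the spectral density in the standard way, from a Wronskian and Stieltjes inversion. Factorizations through Cesàro-type matrices are noted in [4] and [7, Remark 10]. Solving difference equations by series of gamma quotients is the classical method of factorial series [6].

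Section 6 proves an additional result and is not needed for the theorem.

### Tools

No result of [7] is used. Besides the spectral theorem and the implicit function theorem, we need four textbook facts.

* **Hardy's inequality** [5, Theorem 326]. The operator $(Cu)_n=(u_0+\dots+u_n)/(n+1)$ has norm at most $2$ on $\ell^2$.
* **Gamma asymptotics.** As $k\to\infty$, $k^{1-a}(a)_k/k!\to1/\Gamma(a)$ locally uniformly in $a\in\mathbb C$. As $t\to+\infty$, $\Gamma(t+a)/\Gamma(t+b)\sim t^{a-b}$.
* **Dimension count.** If $A$ is bounded and self-adjoint, and $\langle Au,u\rangle\ge0$ on a subspace of codimension $N$, then the spectral subspace of $A$ for $(-\infty,0)$ has dimension at most $N$.
* **Stieltjes inversion** [9, Appendix B]. Let $\mu$ be a finite positive measure on $\mathbb R$ and $G(E)=\int(E-\xi)^{-1}d\mu(\xi)$. If $G$ extends continuously from the upper half-plane to an open real interval, then $d\mu=-\pi^{-1}\operatorname{Im}G(E)\,dE$ on that interval.

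## 2. The operator

For $u\in\ell^2$, write
$$
S_n=u_0+\dots+u_n,\qquad d_n=\frac1{(n+\nu)(n+\nu+1)}.
$$
Since $\sum_{j\ge n}d_j=1/(n+\nu)$, we have $L=C^*\operatorname{diag}\big((n+1)^2d_n\big)C$. Hence $L$ is bounded and self-adjoint, and
$$
(Lu)_n=\sum_{j\ge n}d_jS_j,\qquad \langle Lu,u\rangle=\sum_{j\ge0}d_j|S_j|^2. \tag{1}
$$
In particular $L_\nu\ge0$ for $\nu>0$, and Hardy's inequality gives $0\le L_\nu\le4$ for $\nu\ge1$.

**Lemma 1.** *The operator $L$ is injective and $e_0$ is cyclic. The spectrum outside $[0,4]$ consists of finitely many eigenvalues, and of at most one if $\nu>0$.*

*Proof.* By (1), $(Lu)_n-(Lu)_{n+1}=d_nS_n$, so $L$ is injective.

Let $P$ be the orthogonal projection onto $\{L^ke_0:k\ge0\}^\perp$. It commutes with $L$, and $Pe_0=0$. Suppose that $Pe_0=\dots=Pe_n=0$. Applying $P$ to
$$
Le_n-Le_{n+1}=d_n(e_0+\dots+e_n)
$$
gives $LPe_{n+1}=0$, so $Pe_{n+1}=0$. Thus $P=0$, and $e_0$ is cyclic.

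Choose $N\in\mathbb N_0$ with $\nu+N\ge1$. The compression of $L$ to $\{e_0,\dots,e_{N-1}\}^\perp$ is $L_{\nu+N}$, which lies between $0$ and $4$. So the spectral subspaces of $L$ for $(-\infty,0)$ and $(4,\infty)$ each have dimension at most $N$. If $\nu>0$, the first is trivial and we may take $N=1$. ∎

## 3. The key identity

Write $\lambda=s(1-s)$ and $\Delta f(t)=f(t+1)-f(t)$.

**Lemma 2.** *The function $F_s(t)$ extends holomorphically to $\operatorname{Re}s>0$, $t\in\mathbb C\setminus(-\mathbb N_0)$. It satisfies*
$$
\Delta F_s(t)-\Delta F_s(t+1)=\frac{\lambda\,F_s(t+1)}{t(t+1)}, \tag{2}
$$
$$
t^{s-1}F_s(t)\to1,\qquad t^{s}\Delta F_s(t)\to1-s\qquad(t\to+\infty). \tag{3}
$$

*Proof.* First let $\operatorname{Re}t>0$. The $k$th term of $R(s,t)$ is $O(k^{-1-\operatorname{Re}t})$, locally uniformly in $(s,t)$. So $R$ and $F$ are holomorphic there, and
$$
F_s=\sum_{k\ge0}c_k\,p_{s+k},\qquad\text{where } p_a(t)=\frac{\Gamma(t+1)}{\Gamma(t+a)}.
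$$
From $\Gamma(z+1)=z\Gamma(z)$ we get $\Delta p_a=(1-a)p_{a+1}$, and then
$$
\begin{aligned}
t(t+1)\Delta^2p_a(t)&=a(a-1)\,t\,p_{a+1}(t+1)\\
&=a(a-1)\,p_a(t+1)-(a-1)a(a+1)\,p_{a+1}(t+1).
\end{aligned}
$$
For $a=s+k$ we have
$$
a(a-1)+\lambda=k(2s+k-1),\qquad (a-1)a(a+1)\,c_k=(k+1)(2s+k)\,c_{k+1}.
$$
Therefore, with $T_k=k(2s+k-1)\,c_k\,p_{s+k}(t+1)$,
$$
c_k\big[t(t+1)\Delta^2p_{s+k}(t)+\lambda\,p_{s+k}(t+1)\big]=T_k-T_{k+1}.
$$
Here $T_0=0$ and $T_k=O(k^{-\operatorname{Re}t})$, so summing over $k$ gives (2). Equation (2) expresses $F_s(t)$ through $F_s(t+1)$ and $F_s(t+2)$. It therefore continues $F$ to the stated domain, one strip at a time, and remains valid there.

For (3), write
$$
F_s(t)=p_s(t)\sum_{k\ge0}\frac{c_k}{(s+t)_k},\qquad
\Delta F_s(t)=p_{s+1}(t)\sum_{k\ge0}\frac{(1-s-k)\,c_k}{(s+t+1)_k}. \tag{4}
$$
Both series converge absolutely at $t=1$. As $t\to+\infty$, each term with $k\ge1$ decreases in modulus to $0$. So the sums tend to $1$ and $1-s$, while $p_a(t)\sim t^{1-a}$. ∎

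**Lemma 3.** *Let $\operatorname{Re}s>\frac12$. Put $w_0=F_s(\nu+1)$ and $w_n=\Delta F_s(\nu+n)$ for $n\ge1$. Then $w\in\ell^2$ and*
$$
(I-\lambda L)\,w=F_s(\nu)\,e_0. \tag{5}
$$

*Proof.* By (3), $w_n=O(n^{-\operatorname{Re}s})$. The partial sums of $w$ are $S_j=F_s(\nu+j+1)$. So (1) and (2) give
$$
\lambda(Lw)_n=\sum_{j\ge n}\big[\Delta F_s(\nu+j)-\Delta F_s(\nu+j+1)\big]=\Delta F_s(\nu+n).
$$
This equals $w_n$ for $n\ge1$, and $w_0-F_s(\nu)$ for $n=0$. ∎

*Remark on notation.* In [7], $\chi$ is defined as $\nu(\nu-1)(\phi_{-1}-\phi_0)$, where
$$
\phi_n=\frac{p_{s+1}(\nu+n)}{\Gamma(2s)}\,{}_3F_2(s,s,s+1;\,2s,s+\nu+n+1;\,1),
$$
continued analytically in $\nu$. The second formula in (4) says, term by term, that $\Delta F_s(\nu+n)=(1-s)\Gamma(2s)\phi_n$. So (2) at $t=\nu-1$ and analytic continuation give $\chi=sF_s(\nu)/\Gamma(2s)$, as in Section 1.

## 4. Proof of Part A

Let $\mu$ be the spectral measure of $L$ at $e_0$. By Lemma 1, $L$ is unitarily equivalent to multiplication by the variable in $L^2(\mu)$, so its spectrum is simple.

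For $E\in\mathbb C\setminus[0,4]$, put $s=\frac12+\sqrt{\frac14-\frac1E}$, with the principal root. Then $\operatorname{Re}s>\frac12$ and $\lambda=1/E$. For nonreal $E$, apply $(E-L)^{-1}$ to (5) and take the zeroth coordinate. This gives
$$
F_s(\nu)\,G(E)=\lambda\,F_s(\nu+1),\qquad\text{where } G(E)=\int\frac{d\mu(\xi)}{E-\xi}. \tag{6}
$$

**The interval $(0,4)$.** The function $s(E)$ extends continuously from the upper half-plane to $(0,4)$. There $s=\frac12+iy$ with $y=\sqrt{1/E-1/4}>0$. Since $\lambda$ is real, (2) shows that for real $t$ the Wronskian
$$
\operatorname{Im}\big(F_s(t+1)\overline{F_s(t)}\big)=\operatorname{Im}\big(\Delta F_s(t)\,\overline{F_s(t)}\big)
$$
is unchanged by $t\mapsto t+1$. By (3), it tends to $\operatorname{Im}(1-s)=-y$ as $t\to+\infty$. Hence
$$
\operatorname{Im}\big(F_s(\nu+1)\overline{F_s(\nu)}\big)=-y. \tag{7}
$$
In particular $F_s(\nu)\ne0$. By (6), $G$ extends continuously to $(0,4)$, and Stieltjes inversion gives
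$$
d\mu(E)=\frac{y}{\pi E\,|F_{1/2+iy}(\nu)|^2}\,dE\qquad\text{on }(0,4).
$$
This density is positive.

**The endpoints.** Since $L$ is injective, $\mu(\{0\})=0$. By (7), $|F_{1/2+iy}(\nu)|\ge cy$ for some $c>0$ and all small $y>0$. So the holomorphic function $s\mapsto F_s(\nu)$ has at most a simple zero at $\frac12$. Near $E=4$, (6) then gives
$$
G(E)=O\big(|s-\tfrac12|^{-1}\big)=O\big(|E-4|^{-1/2}\big).
$$
Thus $\mu(\{4\})=\lim_{\varepsilon\downarrow0}i\varepsilon\,G(4+i\varepsilon)=0$.

**Outside $[0,4]$.** By Lemma 1, the spectrum here is a finite set of eigenvalues. Real $E\notin[0,4]$ correspond to real $s=x+\frac12$ with $x>0$ and $s\ne1$, through $E=4/(1-4x^2)$. The excluded value $s=1$ gives no zero of $\chi$, because $F_1\equiv1$.

If $F_s(\nu)=0$, then $Lw=Ew$ by (5), and $w\ne0$ by (3). If $F_s(\nu)\neq0$, then (5) puts $e_0$ in the range of $E-L$. The kernel of $E-L$ is then orthogonal to the cyclic vector $e_0$, so it is trivial. This proves Part A. ∎

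## 5. Proof of Part B

**Statement 1.** Fix $0<s<1$. Then $c_k<0$ for all $k\ge1$, so $\partial_tR(s,t)>0$ for $t>0$. At $t=0$ the terms $c_k/(s)_k$ are asymptotic to a negative multiple of $1/k$. By monotone convergence, $R(s,t)\to-\infty$ as $t\downarrow0$.

On the other hand, $(s+j)(s+1+j)<(2s+j)(1+j)$ for $j\ge0$, and $(s-1)_k<0$ for $k\ge1$. The binomial series therefore gives
$$
R(s,1-s)=\sum_{k\ge0}\frac{(s-1)_k}{k!}\cdot\frac{(s)_k(s+1)_k}{(2s)_k\,k!}
>\sum_{k\ge0}\frac{(s-1)_k}{k!}=(1-1)^{1-s}=0 .
$$
So $R(s,\cdot)$ has exactly one positive zero $\tau(s)$, and
$$
0<\tau(s)<1-s. \tag{8}
$$
Taking $\nu_0=\tau(\frac12)$ proves statement 1.

**Statements 2 and 3.** Let $\nu>0$, so that $L_\nu\ge0$. By Part A, the eigenvalues of $L_\nu$ are exactly the numbers $1/(s(1-s))$ with $\frac12<s<1$ and $\tau(s)=\nu$. By Lemma 1 there is at most one. Hence $\tau$ is injective on $(\frac12,1)$.

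The function $\tau$ is continuous on $(0,1)$ by the implicit function theorem. By (8), it is positive and tends to $0$ as $s\uparrow1$. It is therefore a strictly decreasing bijection from $(\frac12,1)$ onto $(0,\nu_0)$. Since $\|L_\nu\|=\max\sigma(L_\nu)$, this proves statements 2 and 3 with $x_0(\nu)=\tau^{-1}(\nu)-\frac12$, apart from analyticity.

For analyticity, let $\nu=\tau(s_0)$ with $\frac12<s_0<1$. Take $E=\|L_\nu\|+i\varepsilon$ in (6), so that $s=s_0+O(\varepsilon)$. We have $|G(E)|\le1/\varepsilon$. Also $F_{s_0}(\nu+1)\ne0$, because $\nu$ is the only positive zero of $F_{s_0}$. Thus $|F_s(\nu)|\ge c\varepsilon$ for small $\varepsilon>0$, and $s_0$ is a simple zero of $s\mapsto F_s(\nu)$. The analytic implicit function theorem now applies.

**Statement 4.** Part A gives $\|L\|\ge4$. Since $L\ge0$,
$$
\psi'(\nu)=\|Le_0\|^2\le\|L\|\,\langle Le_0,e_0\rangle=\|L\|/\nu .
$$

**Statement 5.** Let $\nu$ be small and $E=\|L_\nu\|\ge1/\nu$. Write
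$$
L_\nu=\begin{pmatrix}1/\nu&b^T\\ b&L_{\nu+1}\end{pmatrix},\qquad b=\Big(\frac1{n+\nu}\Big)_{n\ge1},\qquad \|L_{\nu+1}\|\le4 .
$$
The eigenvector for $E$ is a multiple of $(1,(E-L_{\nu+1})^{-1}b)$. The first row and the Neumann series give
$$
E=\frac1\nu+\frac{\|b\|^2}{E}+\frac{\langle L_{\nu+1}b,b\rangle}{E^2}+O(\nu^3). \tag{9}
$$
Thus $E=1/\nu+O(\nu)$, and so $1/E=\nu+O(\nu^3)$. Moreover,
$$
\|b\|^2=\frac{\pi^2}6-2\zeta(3)\nu+O(\nu^2),\qquad
\langle L_{\nu+1}b,b\rangle=\sum_{m,n\ge1}\frac1{mn\max(m,n)}+O(\nu).
$$
The double sum equals $2H-\zeta(3)$, where $H=\sum_{1\le m\le n}1/(mn^2)$. Euler's evaluation $H=2\zeta(3)$ follows from
$$
H=\sum_{m,n\ge1}\frac1{mn(m+n)}=\sum_{m,n\ge1}\frac{1/m+1/n}{(m+n)^2}=2\big(H-\zeta(3)\big).
$$
So the double sum is $3\zeta(3)$, and (9) becomes $E=\nu^{-1}+\frac{\pi^2}6\nu+\zeta(3)\nu^2+O(\nu^3)$. This completes the proof of the theorem. ∎

## 6. A by-product for negative ν

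Formula (1) also yields the first assertion of [7, Conjecture 1]. We do not address its second assertion, which specifies the $\nu<0$ for which an eigenvalue above $4$ occurs.

**Proposition.** *If $\nu<0$, then $L_\nu$ has exactly one negative eigenvalue and at most one eigenvalue greater than $4$.*

*Proof.* Choose $N\in\mathbb N_0$ with $\theta=\nu+N+1\in(0,1)$. The only negative weight in (1) is $d_N=-1/(\theta(1-\theta))\le-4$. So $\langle Lu,u\rangle\ge0$ on the hyperplane $S_N=0$, while $\langle Le_0,e_0\rangle=1/\nu<0$. This proves the first claim.

For the second, it suffices to show that $Q(u)=\|u\|^2-\frac14\langle Lu,u\rangle$ is nonnegative on a subspace of codimension at most one. We use a Hardy-type estimate. By Cauchy–Schwarz, for any complex numbers $X_1,X_2,\dots$,
$$
|X_{j+1}-X_j|^2\ge\frac{|X_{j+1}|^2}{2(j+\theta)}-\frac{|X_j|^2}{2(j+\theta)-1}.
$$
Sum over $j\ge1$ and use $\frac1{2t-2}-\frac1{2t-1}\ge\frac1{4t(t-1)}$ for $t>1$. This gives
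$$
\sum_{j\ge1}|X_{j+1}-X_j|^2+B(\theta)|X_1|^2\ge\frac14\sum_{j\ge1}\frac{|X_j|^2}{(j+\theta-1)(j+\theta)}, \tag{10}
$$
where $B(\theta)=\frac1{2\theta+1}+\frac1{4\theta(\theta+1)}$.

Set $S_n=0$ for $n<0$, so that $\|u\|^2=\sum_{n\in\mathbb Z}|S_{n+1}-S_n|^2$. Apply (10) to $X_j=S_{N+j}$, and then, with $1-\theta$ in place of $\theta$, to $X_j=S_{N-j}$. With $(p,q,r)=(S_{N+1},S_N,S_{N-1})$, we obtain
$$
Q(u)\ge|p-q|^2+|r-q|^2+|q|^2-B(\theta)|p|^2-B(1-\theta)|r|^2 .
$$
By the symmetry of the right side, we may assume $\theta\le\frac12$. The function $B$ is decreasing, with $B(\frac13)<\frac43$, $B(\frac12)=\frac56$ and $B(\frac23)<\frac23$.

* If $\theta\le\frac13$, then $Q(u)\ge\frac13|r-3q|^2$ on the subspace $p=0$.
* If $\frac13\le\theta\le\frac12$, then $Q(u)\ge\frac16|r-6q|^2$ on the subspace $p=-3q$.

In both cases the dimension count applies to $I-\frac14L$. ∎
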